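\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\I{{\mathcal I}}
\def\Ent{{\mathcal H}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\Corr{\mathrm{Corr}}
\def\CPI{C_{\mathrm{P}}}
\def\BL{d_{\mathrm{BL}}}
\def\TV{\mathrm{TV}}
\def\TC{\mathsf{TC}}
\DeclareMathOperator*{\avg}{avg}

\title[A short proof of approximate independence]{A short proof of approximate independence for typical marginals of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

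\begin{document}

\begin{abstract}
Arnese and Lacker showed that $k$ randomly selected coordinates of a log-concave vector in $\R^n$ are nearly independent, for $k$ up to a power of $n$, if the correlation matrix has bounded operator norm. We give a short proof of their theorem, with the same bound in total variation and a better one in the bounded-Lipschitz distance. The proof uses no stochastic localization, no approximate tensorization, and none of the recent bounds related to the Kannan-Lov\'asz-Simonovits conjecture. It rests on a transport inequality obtained from a second moment computation, and on a variance inequality obtained by averaging over random sets of coordinates. Both are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

A few coordinates picked at random from a high-dimensional log-concave vector are nearly independent, unless a large eigenvalue of the correlation matrix prevents it. This is the main theorem of Arnese and Lacker \cite{AL}. It is a fixed-basis counterpart of the central limit theorem for convex bodies, and it requires no symmetry of the measure.

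The original proof treats first the measures whose log-density has two-sided Hessian bounds. For these, a strengthened subadditivity inequality for entropy is derived, by induction on the dimension, from the approximate tensorization theorem of Ascolani-Lavenant-Zanella \cite{ALZ}. A general measure is then brought into this class by heat flow and by Eldan's stochastic localization \cite{Eldan}. The errors are controlled by an estimate of Eldan-Klartag \cite{EK} and by Guan's bound \cite{Guan} on the covariance process, which was the decisive step in the solution of the slicing problem.

In this paper we prove the theorem without any of these results, starting from a different observation. Because of log-concavity, conditioning on $k$ coordinates costs only about $k\log n$ in relative entropy, after a negligible perturbation. A transport inequality turns this cost into a displacement. The displacement is shared among all $n$ coordinates, so a typical coordinate hardly moves. This already proves the bounded-Lipschitz estimate, with a better exponent. To reach total variation we follow the marginals along the heat flow, where the only regularity we need is that a log-concave density on the line is unimodal, with height comparable to the reciprocal of its standard deviation.

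The transport inequality that suffices has a constant of order $\sqrt n$. It is thus only of the strength of the Lee-Vempala estimates \cite{LV}, which in the scheme of \cite{AL} lead to worse exponents, and it has a half-page proof.

\section{Main results}

Let $X\sim\mu$ be a random vector in $\R^n$. We identify measures with their densities. For $v\subset[n]$ the law of $X_v=(X_i)_{i\in v}$ is $\mu_v$, and for $j\notin u$ the conditional law of $X_j$ given $X_u$ is $\mu_{j|u}$, a random measure on $\R$. Uniform averages are denoted by $\avg$. We write $\gamma_t=N(0,tI)$ in any dimension, and $\mu^t=\mu*\gamma_t$.

The total variation norm is the $L^1$ norm, $\BL$ is the distance defined by $1$-Lipschitz test functions with values in $[-1,1]$, and $W_p$ is the Wasserstein distance. Relative entropy, differential entropy, and Fisher information are $H(\nu\,|\,\mu)$, $\Ent(\mu)=-\int\mu\log\mu$, and $\I(\mu)=\int|\nabla\mu|^2/\mu$. The Poincar\'e constant $\CPI(\mu)$ is the best constant in $\Var_\mu(f)\le C\int|\nabla f|^2\,d\mu$. The symbol $\lesssim$ hides only universal constants. Throughout, $n\ge2$, $\lambda\ge1$, and
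\[
\delta:=\frac{\lambda^{1/3}\log^{1/3}n}{n^{1/6}},\qquad\text{so that}\qquad n\delta^3=\lambda\sqrt n\log n.
\]

\subsection{Log-concave measures}

\begin{theorem}\label{th:main}
Let $\rho$ be a log-concave probability density on $\R^n$, and let $2\le k\le n$.
\begin{enumerate}[(i)]
\item If the correlation matrix satisfies $\Corr(\rho)\le\lambda I$, then
\[
\avg_{|v|=k}\|\rho_v-\otimes_{i\in v}\rho_i\|_{\TV}\lesssim k\delta.
\]
\item If the covariance matrix satisfies $\Cov(\rho)\le\lambda I$, then
\[
\avg_{|v|=k}\BL(\rho_v,\otimes_{i\in v}\rho_i)\lesssim\min(1,k\delta^{3/2})\le k^{2/3}\delta.
\]
\end{enumerate}
\end{theorem}

The bounds $k\delta$ and $k^{2/3}\delta$ are exactly those of \cite[Theorem 2.1]{AL}. The intermediate bound in (ii) improves the rate in $n$ from $n^{-1/6}$ to $n^{-1/4}$, up to logarithms. We prove the theorem in Section \ref{se:main} from two ingredients. The first is a transport inequality, proved in Section \ref{se:transport} together with its corollary.

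\begin{proposition}\label{pr:transport}
Let $\rho$ be a centered log-concave density on $\R^n$ with $\Cov(\rho)\le\lambda I$, and let $\mu$ be $\rho$ conditioned on $\{|x|\le3\sqrt{\lambda n}\}$. Then $\mu\le\frac98\rho$ and $\|\mu-\rho\|_{\TV}\lesssim n^{-1/2}$, and every probability measure $\nu$ satisfies
\begin{equation}\label{ineq:transport}
W_2^2(\nu,\mu)\lesssim\lambda\sqrt n\,\big(1+H(\nu\,|\,\mu)\big).
\end{equation}
\end{proposition}

\begin{corollary}\label{co:conditioning}
Let $\mu$ be as in Proposition \ref{pr:transport}.
\begin{enumerate}[(a)]
\item If $1\le|u|\le n/2$, then $\avg_{j\notin u}\E W_2^2(\mu_{j|u},\mu_j)\lesssim|u|\delta^3$.
\item Every log-concave probability density $\pi\le n^4\mu$ satisfies $\CPI(\pi)\lesssim n\delta^3$.
\end{enumerate}
\end{corollary}

The second ingredient, proved in Section \ref{se:subsets}, does not involve log-concavity. It says that a small random set of noisy coordinates explains only a small fraction of the variance explained by a larger one.

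\begin{proposition}\label{pr:subsets}
Let $X$ be a random vector in $\R^d$ with Poincar\'e constant at most $P$. Let $Y=X+\sqrt tZ$, where $t>0$ and $Z$ is an independent standard Gaussian vector. For a square-integrable random variable $g$ on the same probability space, set $a_\ell=\avg_{|u|=\ell}\Var(\E[g\,|\,Y_u])$. Then, for positive integers $r,\ell$ with $r\ell\le d$,
\[
a_\ell\le\Big(\frac1r+\frac{\ell^2}{d}+\frac{\ell P}{td}\Big)a_{r\ell}.
\]
\end{proposition}

\subsection{Relation to earlier work}

From \cite{AL} we keep the idea of smoothing by heat flow and differentiating the total correlation by de Bruijn's identity. We also keep the idea of bounding the derivative by a variance inequality applied conditionally on one coordinate. Proposition \ref{pr:subsets} takes the place of \cite[Proposition 3.2]{AL}. It needs neither Hessian bounds nor control of all conditional measures, which is why no localization is required. Its term $1/r$ is in the spirit of the pinning lemma \cite{Montanari}.

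Proposition \ref{pr:transport} is essentially known. It is a weak form of the log-Sobolev inequality of Lee and Vempala \cite{LV} and of the tail bound of Paouris \cite{Paouris}. The two devices in our proof, a truncated second moment and a Gaussian mixture of posterior measures, appear in the work of Li and Zadik \cite{LZ}, who use the former to prove the Lee-Vempala Poincar\'e bound without stochastic calculus. We run the argument directly in the Wasserstein distance. The convexity step in Corollary \ref{co:conditioning}(a) goes back to Cover and Zhang \cite{CZ}, and the coupling in Section \ref{se:BL} is that of Marton \cite{Marton} and Talagrand \cite{Talagrand}.

\subsection{Standard facts}

We use freely the basic properties of entropy, Pinsker's inequality, de Bruijn's identity $\frac{d}{dt}\Ent(\mu^t)=\frac12\I(\mu^t)$, and the stability of log-concavity under marginals and convolution. Beyond these, the proof quotes three classical facts.
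\begin{enumerate}[(F1)]
\item A centered real random variable $\xi$ with log-concave density $p$ and variance $\sigma^2$ satisfies $12^{-1/2}\le\sigma\|p\|_\infty\le1$ (see \cite{BC}), and $\E e^{|\xi|/(C_0\sigma)}\le2$ for a universal constant $C_0$ \cite{Borell}.
\item If $\pi$ is a probability density and $\pi/\gamma_t$ is log-concave, then $W_2^2(\nu,\pi)\le2tH(\nu\,|\,\pi)$ for all $\nu$. This is Talagrand's inequality \cite{Talagrand,BobkovLedoux}.
\item A log-concave probability density $\pi$ satisfies $\CPI(\pi)\lesssim\sup_f(\int|f|\,d\pi)^2$, where $f$ ranges over $1$-Lipschitz functions with $\int f\,d\pi=0$. This is the main theorem of E.~Milman \cite{Milman}.
\end{enumerate}

\section{Proof of Proposition \ref{pr:transport} and its corollary}\label{se:transport}

Let $B_R$ be the centered ball of radius $R$.

\begin{lemma}\label{le:ball}
Let $\rho$ be as in Proposition \ref{pr:transport}. For probability measures $\nu,\nu'$ on $B_R$,
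\[
W_2^2(\nu,\nu')\lesssim R\sqrt\lambda\,\big(1+H(\nu\,|\,\rho)+H(\nu'\,|\,\rho)\big).
\]
\end{lemma}

\begin{proof}
Let $t=C_0R\sqrt\lambda$. Let $Q_y$ be the probability density proportional to $\rho(x)\gamma_t(y-x)$, and write $\alpha Q=\int Q_y\,\alpha(dy)$. Note that (F2) applies to each $Q_y$. By the triangle inequality, it is enough to show that $W_2^2(\nu,\gamma_tQ)\lesssim t(1+h)$ whenever $h:=H(\nu\,|\,\rho)$ is finite. We pass through the measure $\nu^tQ$.

Let $\nu_y$ be the probability density proportional to $\nu(x)\gamma_t(y-x)$, so that $\nu=\int\nu_y\,\nu^t(dy)$. Convexity of $W_2^2$, (F2), and the chain rule give
\begin{equation}\label{pf:ball1}
W_2^2(\nu,\nu^tQ)\le2t\int H(\nu_y\,|\,Q_y)\,\nu^t(dy)=2t\big(h-H(\nu^t\,|\,\rho^t)\big)\le2th.
\end{equation}
Next, $\log(Q_y/Q_{y'})(x)$ equals $\langle y-y',x\rangle/t$ plus a constant, so (F2) also gives
\begin{align*}
W_2^2(Q_y,Q_{y'})&\le tH(Q_y\,|\,Q_{y'})+tH(Q_{y'}\,|\,Q_y)\\
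&=\int\langle y-y',x\rangle\,(Q_y-Q_{y'})(dx)\le|y-y'|\,W_2(Q_y,Q_{y'}).
\end{align*}
Thus $W_2(Q_y,Q_{y'})\le|y-y'|$, and consequently
\begin{equation}\label{pf:ball2}
W_2^2(\nu^tQ,\gamma_tQ)\le W_2^2(\nu^t,\gamma_t)\le2tH(\nu^t\,|\,\gamma_t).
\end{equation}
Finally, let $p=(1_{B_R}\rho)*\gamma_t$. For fixed $x'\in B_R$, the function $\langle\cdot,x'\rangle$ has mean zero and variance at most $\lambda R^2$ under $\rho$. A Gaussian integral and (F1) therefore yield
\[
\int\frac{p^2}{\gamma_t}=\int_{B_R}\int_{B_R}e^{\langle x,x'\rangle/t}\,\rho(dx)\rho(dx')\le2.
\]
Since $\nu$ is supported in $B_R$, the log-sum inequality gives $\int\nu^t\log(\nu^t/p)\le h$. By Jensen's inequality,
\[
H(\nu^t\,|\,\gamma_t)=2\int\nu^t\log\frac{\nu^t}{p}+\int\nu^t\log\frac{p^2}{\nu^t\gamma_t}\le2h+\log2.
\]
Combine this with \eqref{pf:ball1} and \eqref{pf:ball2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:transport}]
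Let $L=\sqrt{\lambda n}$. Markov's inequality gives $\rho(|x|>aL)\le a^{-2}$, and in particular $\mu\le\frac98\rho$. Hence $H(\cdot\,|\,\rho)\le H(\cdot\,|\,\mu)+\log\frac98$, and \eqref{ineq:transport} follows from Lemma \ref{le:ball} with $R=3L$ and $\nu'=\mu$.

Let $A=\{3L<|x|\le n^{1/4}L\}$. If $\rho(A)>0$, apply the lemma with $R=n^{1/4}L$ to $\rho(\cdot\,|\,A)$ and $\rho(\cdot\,|\,B_{2L})$. Their supports are at distance at least $L$, and $\rho(B_{2L})\ge3/4$, so
\[
L^2\lesssim n^{1/4}L\sqrt\lambda\,\big(1-\log\rho(A)\big).
\]
This says that $\rho(A)\le\exp(1-cn^{1/4})$ for a universal $c>0$. Therefore
\[
\|\mu-\rho\|_{\TV}=2\rho(|x|>3L)\le2\rho(A)+2n^{-1/2}\lesssim n^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{co:conditioning}}

(a) Let $X\sim\mu$ and $\ell=|u|$. The conditional law of $X$ given $X_u$ is singular with respect to $\mu$, so we perturb it. Take an independent copy $X'$, and let $\nu$ be the conditional law given $X_u$ of
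\[
\widetilde X=\Big(1-\frac1n\Big)X+\frac1nX'.
\]
Convexity of $-\log\mu$ gives $-\E\log\mu(\widetilde X)\le\Ent(X)$. By the chain rule, and because conditioning reduces entropy,
\begin{align*}
\Ent(\widetilde X\,|\,X_u)&\ge\Ent(\widetilde X_u\,|\,X_u)+\Ent(\widetilde X_{u^c}\,|\,X_u,X')\\
&=\Ent(X_u)-\ell\log n+\Ent(X_{u^c}\,|\,X_u)+(n-\ell)\log(1-1/n)\\
&\ge\Ent(X)-\ell\log n-1.
\end{align*}
These entropies are finite, as log-concave densities have finite entropy. Subtracting,
\begin{equation}\label{ineq:cost}
\E H(\nu\,|\,\mu)=-\E\log\mu(\widetilde X)-\Ent(\widetilde X\,|\,X_u)\le\ell\log n+1.
\end{equation}
Since $|X-\widetilde X|^2\le36\lambda/n$, the transport inequality \eqref{ineq:transport} yields
\[
\sum_{j\notin u}\E W_2^2(\mu_{j|u},\mu_j)\le\E W_2^2\big(\mathrm{Law}(X\,|\,X_u),\mu\big)\lesssim\frac\lambda n+\E W_2^2(\nu,\mu)\lesssim\ell n\delta^3.
\]
Divide by $n-\ell\ge n/2$.

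(b) Let $f$ be $1$-Lipschitz with $\int f\,d\pi=0$, and consider the probability density $\nu=(1_{\{f>0\}}+\pi(f\le0))\pi$. Both $\nu$ and $\pi$ are at most $2n^4\mu$, so \eqref{ineq:transport} gives
\[
\frac12\int|f|\,d\pi=\int f\,d(\nu-\pi)\le W_2(\nu,\mu)+W_2(\pi,\mu)\lesssim\sqrt{n\delta^3}.
\]
The claim follows from (F3). \hfill\qedsymbol

\section{Proof of Proposition \ref{pr:subsets}}\label{se:subsets}

By approximation in $L^2$, we may take $g$ bounded and centered. Write $g_u=g_u(Y_u)=\E[g\,|\,Y_u]$ and $\overline g=\avg_{|u|=\ell}g_u$. We first show that
\begin{equation}\label{ineq:average}
\Var(\overline g)\le\Big(\frac{\ell^2}{d}+\frac{\ell P}{td}\Big)a_\ell.
\end{equation}
Given $X$, the variables $g_u$ and $g_{u'}$ are independent if $u$ and $u'$ are disjoint. A given $u$ meets at most a fraction $\ell^2/d$ of the sets $u'$. Hence
\[
\E\Var(\overline g\,|\,X)\le\avg_{u,u'}1_{\{u\cap u'\ne\emptyset\}}\frac{\E g_u^2+\E g_{u'}^2}{2}\le\frac{\ell^2}{d}a_\ell.
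\]
Next, $\E[\overline g\,|\,X]=\avg_u\varphi_u(X)$, where $\varphi_u(x)=\E g_u(x_u+\sqrt tZ_u)$. Differentiating the Gaussian kernel and using Bessel's inequality,
\[
t|\nabla\varphi_u(x)|^2=\big|\E[Z_u\,g_u(x_u+\sqrt tZ_u)]\big|^2\le\E g_u^2(x_u+\sqrt tZ_u).
\]
The derivative $\partial_i\varphi_u$ vanishes unless $i\in u$, which holds for a fraction $\ell/d$ of the sets $u$. The Poincar\'e and Cauchy-Schwarz inequalities thus give
\[
\Var(\E[\overline g\,|\,X])\le P\,\E\big|\avg_u\nabla\varphi_u(X)\big|^2\le\frac{\ell P}{d}\avg_u\E|\nabla\varphi_u(X)|^2\le\frac{\ell P}{td}a_\ell.
\]
Adding the two bounds proves \eqref{ineq:average}.

Now draw uniform sets $u_1,\ldots,u_r$ of size $\ell$, independently of each other and of $(X,Z,g)$, and put $G=\frac1r\sum_{i=1}^rg_{u_i}$. Then
\[
\E[gG]=a_\ell,\qquad\E G^2=\frac{a_\ell}{r}+\Big(1-\frac1r\Big)\Var(\overline g).
\]
Enlarge $u_1\cup\cdots\cup u_r$ uniformly at random to a set $w$ of size $r\ell$. By symmetry, $w$ is uniformly distributed. Once the sets are fixed, $G$ is a function of $Y_w$, and so
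\[
a_\ell^2=(\E[g_wG])^2\le a_{r\ell}\,\E G^2\le a_{r\ell}\Big(\frac1r+\frac{\ell^2}{d}+\frac{\ell P}{td}\Big)a_\ell.
\]
This proves the proposition. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:main}}\label{se:main}

We may assume that $\rho$ is centered. In part (i) we may also rescale each coordinate to have variance $1$, which changes neither the hypothesis nor the conclusion. Then $\Cov(\rho)\le\lambda I$ in both parts. Let $X\sim\mu$, with $\mu$ as in Proposition \ref{pr:transport}. Replacing $\rho$ by $\mu$ changes either distance by at most
\[
(k+1)\|\mu-\rho\|_{\TV}\lesssim k/\sqrt n\lesssim k\min(\delta,\delta^{3/2}),
\]
so it is enough to prove both estimates for $\mu$.

\subsection{The BL estimate}\label{se:BL}

We may assume $k\le n/2$, since otherwise $k\delta^{3/2}\gtrsim1$. List the elements of $v$ as $i_1,\ldots,i_k$. Construct pairs $(X_{i_\ell},X^*_{i_\ell})$ one after another, drawing each, given the past, from the optimal coupling of $\mu_{i_\ell|\{i_1,\ldots,i_{\ell-1}\}}$ and $\mu_{i_\ell}$. Then $X_v\sim\mu_v$ and $X_v^*\sim\otimes_{i\in v}\mu_i$, so
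\[
W_2^2(\mu_v,\otimes_{i\in v}\mu_i)\le\sum_{\ell=2}^k\E W_2^2\big(\mu_{i_\ell|\{i_1,\ldots,i_{\ell-1}\}},\mu_{i_\ell}\big).
\]
Average over all lists of $k$ distinct indices and apply Corollary \ref{co:conditioning}(a) to get
\begin{equation}\label{ineq:W2}
\avg_{|v|=k}W_2^2(\mu_v,\otimes_{i\in v}\mu_i)\lesssim k^2\delta^3.
\end{equation}
Since $\BL\le\min(2,W_2)$, part (ii) follows.

\subsection{Heat flow}

We turn to part (i), where we may assume $k\delta\le1$. Then $\delta\le1/2$, which excludes $n=2$. Hence $\log n\ge1$, and
\begin{equation}\label{ineq:range}
2\le k\le1/\delta\le n^{1/6}.
\end{equation}
In particular, $\delta^{-2}\le n/2$. As $\rho_j$ has variance $1$, (F1) gives $\|\mu_j\|_\infty\le\frac98\|\rho_j\|_\infty\le\frac98$. By (F1) again, the standard deviation of $\mu_j$ is at least $1/4$.

\begin{lemma}\label{le:heat}
For $0\le|u|\le\delta^{-2}$ and $t\ge\delta^2$,
\[
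\avg_{j\notin u}\E\|\mu_{j|u}^t-\mu_{j|u}\|_{\TV}\lesssim\sqrt t,\qquad\avg_{j\notin u}t\,\E\,\I(\mu_{j|u}^t)\lesssim\sqrt t,
\]
where $\mu^t_{j|u}=\mu_{j|u}*\gamma_t$ and $\mu_{j|\emptyset}=\mu_j$.
\end{lemma}

\begin{proof}
We claim that a log-concave density $p$ on $\R$ with $M=\|p\|_\infty$ satisfies
\begin{equation}\label{ineq:1d}
\|p^t-p\|_{\TV}\le\min(2,2M\sqrt t),\qquad t\,\I(p^t)\le\min(1,4M\sqrt t).
\end{equation}
Unimodality gives $\|p(\cdot+h)-p\|_{\TV}\le2M|h|$, which implies the first bound. For the second, let $q=p^t$ and $\xi\sim\gamma_1$. By Cauchy-Schwarz,
\[
tq'(y)^2=\big(\E[\xi\,p(y+\sqrt t\xi)]\big)^2\le q(y)\,\E[\xi^2p(y+\sqrt t\xi)]\le Mq(y).
\]
Dividing the first inequality by $q(y)$ and integrating gives $t\,\I(q)\le1$. Since $q$ is unimodal and at most $M$, the full chain gives $t\,\I(q)\le\sqrt{Mt}\int|q'|/\sqrt q\le4M\sqrt t$. This proves \eqref{ineq:1d}.

The standard deviation is $1$-Lipschitz with respect to $W_2$. Thus, on the event that $W_2(\mu_{j|u},\mu_j)\le1/8$, we have $\|\mu_{j|u}\|_\infty\le8$ by (F1). By Corollary \ref{co:conditioning}(a) and Markov's inequality, the complementary event has probability $\lesssim|u|\delta^3\le\delta\le\sqrt t$ on average over $j$. Apply \eqref{ineq:1d} on each of the two events.
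\end{proof}

Convolution in a single coordinate contracts total variation. Smoothing one coordinate at a time, we find
\[
\|\mu_v^t-\mu_v\|_{\TV}\le\sum_{j\in v}\E\|\mu^t_{j|v\setminus\{j\}}-\mu_{j|v\setminus\{j\}}\|_{\TV},
\]
and likewise for the product measure, with $\mu_j$ in place of $\mu_{j|v\setminus\{j\}}$. Taking $t$ equal to $s:=\delta^2$, Lemma \ref{le:heat} gives
\begin{equation}\label{ineq:smoothing}
\avg_{|v|=k}\Big(\|\mu_v^s-\mu_v\|_{\TV}+\|\otimes_{i\in v}\mu_i^s-\otimes_{i\in v}\mu_i\|_{\TV}\Big)\lesssim k\delta.
\end{equation}

\subsection{Completing the proof of the TV estimate}

Consider the average total correlation
\[
\TC(t):=\avg_{|v|=k}H(\mu_v^t\,|\,\otimes_{i\in v}\mu_i^t)=\avg_{|v|=k}\Big(\sum_{j\in v}\Ent(\mu_j^t)-\Ent(\mu_v^t)\Big).
\]
By \eqref{ineq:smoothing} and Pinsker's inequality, it remains to show that $\TC(\delta^2)\lesssim k^2\delta^2$. Joint convexity of relative entropy, applied along an optimal coupling, gives $H(\alpha^1\,|\,\beta^1)\le\frac12W_2^2(\alpha,\beta)$ for any $\alpha,\beta$. Hence $\TC(1)\lesssim k^2\delta^3$ by \eqref{ineq:W2}.

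Fix $t\in[\delta^2,1]$ and let $Y=X+\sqrt tZ$, with $Z$ an independent standard Gaussian vector. Define the following function of $Y_j$:
\[
D_j(\ell):=\avg_{|u|=\ell,\ j\notin u}\Var\big(\E[Z_j\,|\,Y_j,Y_u]\,\big|\,Y_j\big).
\]
Since $\sqrt t\,\partial_j\log\mu_v^t(Y_v)=-\E[Z_j\,|\,Y_v]$ for $j\in v$, de Bruijn's identity reads
\begin{equation}\label{eq:deBruijn}
-\TC'(t)=\frac1{2t}\avg_{|v|=k}\sum_{j\in v}\E\Big[\E[Z_j\,|\,Y_v]^2-\E[Z_j\,|\,Y_j]^2\Big]=\frac{k}{2t}\avg_j\E D_j(k-1).
\end{equation}
We bound $D_j$ for larger sets by Lemma \ref{le:heat}, and then descend to size $k-1$ by Proposition \ref{pr:subsets}.

Let $r=\lfloor1/(k\delta^2)\rfloor$ and $m=r(k-1)$. Then $r\ge2$, $1/r\le2k\delta^2$, and $m\le\delta^{-2}$. For $j\notin w$, the vector $Y_w$ is obtained from $X_w$ by adding noise independent of $(X,Z_j)$, so Jensen's inequality gives
\[
\E\big[\E[Z_j\,|\,Y_j,Y_w]^2\big]\le\E\big[\E[Z_j\,|\,Y_j,X_w]^2\big]=t\,\E\,\I(\mu^t_{j|w}).
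\]
Averaging over $j$ and over $w$ of size $m$, Lemma \ref{le:heat} yields
\begin{equation}\label{ineq:large}
\avg_j\E D_j(m)\lesssim\sqrt t.
\end{equation}

Now condition on $Y_j=y$, where $\mu_j^t(y)\ge n^{-3}$. The conditional density of $X$ is $\mu(x)\gamma_t(y-x_j)/\mu_j^t(y)$. It is log-concave and at most $n^3\delta^{-1}\mu\le n^4\mu$. By Corollary \ref{co:conditioning}(b) its Poincar\'e constant is $\lesssim n\delta^3$, and the same holds for the marginal $(X_i)_{i\ne j}$. The vector $(Z_i)_{i\ne j}$ is still standard Gaussian and independent of $X$. Proposition \ref{pr:subsets}, with $d=n-1$, $\ell=k-1$, and $g=Z_j$, therefore gives
\begin{equation}\label{ineq:small}
D_j(k-1)\lesssim\Big(k\delta^2+\frac{k^2}{n}+\frac{k\delta^3}{t}\Big)D_j(m)\lesssim k\Big(\delta^2+\frac{\delta^3}{t}\Big)D_j(m),
\end{equation}
where we used $k/n\le\delta^2$ from \eqref{ineq:range}.

The excluded event $E=\{\mu_j^t(Y_j)<n^{-3}\}$ is negligible. Indeed, $\E Y_j^2\le3$, so $\PP(E)\le2n\cdot n^{-3}+\PP(|Y_j|>n)\le5n^{-2}$. By Cauchy-Schwarz and \eqref{ineq:range},
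\[
\E[1_ED_j(k-1)]\le\E[1_EZ_j^2]\lesssim1/n\le\delta^2\sqrt t.
\]
Together with \eqref{eq:deBruijn}, \eqref{ineq:large}, and \eqref{ineq:small}, this shows that $-\TC'(t)\lesssim k^2(\delta^2t^{-1/2}+\delta^3t^{-3/2})$. Hence
\[
\TC(\delta^2)\lesssim k^2\delta^3+k^2\int_{\delta^2}^1\Big(\frac{\delta^2}{t^{1/2}}+\frac{\delta^3}{t^{3/2}}\Big)dt\lesssim k^2\delta^2,
\]
and Theorem \ref{th:main} is proved. \hfill\qedsymbol

\begin{remark}
A reader willing to quote the Kannan-Lov\'asz-Simonovits bound $\CPI(\rho)\lesssim\|\Cov(\rho)\|_{\mathrm{op}}$ of \cite{BKL} can get the bounds of \cite{AL} from \eqref{ineq:cost} in a few lines. Normalize $\rho$ as above, and let $k\le n/2$. The Poincar\'e inequality implies exponential concentration of Lipschitz functions, and hence $W_1(\nu,\rho)\lesssim\sqrt\lambda(1+H(\nu\,|\,\rho))$ by the variational formula for entropy. The proof of \eqref{ineq:cost} applies to $\rho$ itself, with $\E|X-\widetilde X|\le\sqrt{2\lambda/n}$. As $\sum_jW_1(\alpha_j,\beta_j)\le\sqrt n\,W_1(\alpha,\beta)$, we obtain
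\[
\avg_{j\notin u}\E W_1(\rho_{j|u},\rho_j)\lesssim k\delta^3,\qquad|u|<k.
\]
The coupling of Section \ref{se:BL} then bounds the average BL distance by a multiple of $(k^{2/3}\delta)^3$.

For total variation, any log-concave density $p$ satisfies $\|p-\rho_j\|_{\TV}\lesssim W_1(p,\rho_j)^{1/2}$; compare \cite{MM}. To see this, we may assume $t:=W_1(p,\rho_j)\in(0,1/8]$. Since $\|\rho_j\|_\infty\le1$, every point mass is at $W_1$-distance at least $1/4$ from $\rho_j$. So $p$ has standard deviation at least $1/8$, and $\|p\|_\infty\le8$. Now combine \eqref{ineq:1d} with $\|p^t-\rho_j^t\|_{\TV}\le W_1(p,\rho_j)/\sqrt t$. Telescoping over the $k$ coordinates bounds the average TV distance by a multiple of $k(k\delta^3)^{1/2}=(k\delta)^{3/2}$. Both distances are at most $2$, so the bounds $k^{2/3}\delta$ and $k\delta$ follow. The purpose of Propositions \ref{pr:transport} and \ref{pr:subsets} is to make this deep input unnecessary.
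\end{remark}

\end{document}
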